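\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
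\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathfrak X}
\newcommand{\BB}{\mathfrak B}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\bS}{\mathbb S}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}

\title[Bounded t-structures over a singular commutative ring]{A singular commutative ring whose perfect complexes have a bounded t-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a commutative local domain $R$ whose perfect complexes carry a bounded t-structure, although some $R$-module has a resolution by finitely generated free modules and infinite projective dimension. Thus the Antieau--Gepner--Heller conjecture does not extend to all affine integral schemes. This answers a question of Biswas, Chen, Manali Rahul, Parker and Zheng negatively, already for commutative rings. The t-structure is the middle perverse one. The main tool is a bound for perverse truncations on spaces of symmetric matrices that does not depend on the size of the matrices.
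\end{abstract}

\maketitle

\section{Introduction}
Antieau, Gepner and Heller conjectured that the perfect complexes on a finite-dimensional noetherian scheme admit a bounded t-structure only if the scheme is regular (\cite{AGH}). This was proved for affine schemes by Smith (\cite{Sm}) and in general by Neeman (\cite{Ne}). Biswas, Chen, Manali Rahul, Parker and Zheng then removed the noetherian hypothesis (\cite{BCMPZ}). In their theorem regularity means that the singularity category vanishes, that is, every bounded pseudo-coherent complex is perfect. They assume that a finitistic dimension is finite, as does the later variant \cite{CCZ}, and they ask whether this assumption can be dropped. We show that it cannot, even for a commutative local domain (Theorem~\ref{main}).

Our starting point is the extension to t-structures (\cite{Hr2}) of Hrbek's classification of 1-tilting classes (\cite{Hr}). There, orthogonality over an arbitrary commutative ring is controlled by Thomason subsets of the spectrum. Vaguely associated primes replace associated primes, and the Auslander--Bridger transpose turns modules with zero dual into modules of finite projective dimension. Our aisle can be described by asking certain Thomason sets to avoid the primes of small depth, and vaguely associated primes show that it is orthogonal to the dual class. The module of infinite projective dimension is a transpose. Like the Fuchs--Salce modules of \cite{Hr}, the ring is built in $\omega$ steps by adjoining generic elements. Each step supplies one truncation triangle, and hands the singularity over to the next step by an extension with a transpose of finite projective dimension.

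The handing over replaces a syzygy of large rank by one of fixed rank, an idea that goes back to Bruns (\cite{Br}). We do it with a generic symmetric matrix, whose size we cannot control. The crucial point is therefore a bound for perverse truncations that is independent of this size (Theorem~\ref{uniform}). It is proved in Section~3, using the perverse coherent sheaves of Deligne, Arinkin and Bezrukavnikov (\cite{AB}) and the geometric technique of Kempf, Lascoux and Weyman (\cite{We}). Passing to a limit over the size is reminiscent of \cite{EHS}. In the last section we construct the ring.

\section{Preliminaries}
\subsection{Basic notation}
All rings are commutative, and $\Bbbk$ is a countable algebraically closed field of characteristic zero. We write $\Perf(R)$ for the category of perfect complexes, and $X^\vee=\RHom_R(X,R)$. A perfect complex has \emph{amplitude in} $[s,t]$ if it is isomorphic to a complex of finitely generated projectives in these cohomological degrees. For a prime $\p$ we put
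$$\tp_\p X=\sup\{i\mid H^i(X)_\p\neq0\}.$$
This is the top degree of the minimal free complex representing $X_\p$. So it is additive on tensor products and unchanged by local base change. A module is $\FP_t$ if it has a free resolution that is finitely generated in degrees $\le t$.

\begin{lem}\label{ext}
Let $x$ be a regular sequence of length $n$ in $R$, and $U=\Spec R\setminus V(x)$.
\begin{enumerate}
\item If $X$ has amplitude in $[s,t]$, then $H^j(X)\simeq H^j(U,X)$ for $j\le n+s-2$.
\item Let $n\ge 2h+3$. The restrictions to $U$ of perfect complexes with amplitude in $[-h,h]$ are closed under extensions and direct summands, and morphisms between them extend uniquely to $\Spec R$.
\end{enumerate}
\end{lem}
\begin{proof}
The local cohomology of $X$ along $V(x)$ lies in degrees $\ge n+s$, which gives (1). Applying (1) to $X^\vee\otimes X'$ shows that morphisms, extension classes and idempotents lift uniquely. Idempotents split in $\Perf(R)$.
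\end{proof}

\subsection{Vaguely associated primes and the middle perversity}
Following \cite[\S3.2]{Hr}, a prime $\p$ is \emph{vaguely associated} to a module $N$ if $R/\p$ lies in the smallest class containing $N$ and closed under submodules and direct limits. It is proved there that every non-zero module has such a prime.

Let $\depth\p\in\mathbb N\cup\{\infty\}$ be the supremum of the lengths of regular sequences in the maximal ideal of $R_\p$.

\begin{definition}
We define two subcategories of $\Perf(R)$:
\begin{align*}
\UU_R&=\{X\mid \tp_\p X\le\lfloor\tfrac12\depth\p\rfloor\text{ for all }\p\},\\
\VV_R&=\{Y\mid \tp_\p Y^\vee\le\lceil\tfrac12\depth\p\rceil\text{ for all }\p\}.
\end{align*}
A \emph{truncation triangle} of $P$ is a triangle $X\to P\to Y$ with $X\in\UU_R$ and $Y\in\VV_R[-1]$.
\end{definition}
In other words, $X\in\UU_R$ if for each $j\geq1$ the Thomason set $\{\p\mid\tp_\p X\ge j\}$ contains no prime of depth less than $2j$.

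\begin{lem}\label{orth}
If every perfect complex has a truncation triangle, then $(\UU_R,\VV_R)$ is a bounded t-structure on $\Perf(R)$.
\end{lem}
\begin{proof}
Boundedness and the closure under shifts are clear. Let $X\in\UU_R$, $Y\in\VV_R[-1]$ and $Z=X^\vee\otimes Y$. We need $H^0(Z)=0$. Otherwise the lowest non-zero cohomology $N=H^j(Z)$ has $j\le0$. Let $\p$ be vaguely associated to $N$.

We have $\tp_\p Z^\vee\le\depth\p-1$. So there is a proper ideal $J$ of $R_\p$, generated by a regular sequence of some length $r$, such that $Z_\p$ is a complex of free modules in degrees $\ge1-r$. Then $\RHom(R_\p/J,Z_\p)$ lies in degrees $\ge1$, whence $\Hom(R_\p/J,N_\p)=0$. The modules $N$ with this last property are closed under submodules and direct limits. Hence $R/\p$ has the property, which is absurd.
\end{proof}

\subsection{Perverse coherent complexes}
Let a connected linear algebraic group $\Gamma$ act on a smooth quasi-projective variety $Y$, and let $D([Y/\Gamma])$ be the bounded derived category of equivariant coherent sheaves. An \emph{invariant point} is the generic point of an invariant irreducible subvariety, and $\htt y$ is its codimension. A \emph{perversity} is an integer function $p$ on the invariant points such that $0\le p(y')-p(y)\le\htt y'-\htt y$ whenever $y'$ is a specialization of $y$.

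\begin{thm}[{\cite[Theorem 3.10]{AB}}]
For each perversity $p$, there is a t-structure on $D([Y/\Gamma])$ given by
$$D^{\le0}=\{X\mid\tp_yX\le p(y)\text{ for all }y\},\quad D^{\ge0}=\{X\mid H^j_y(X)=0\text{ for all }y\text{ and }j<p(y)\}.$$
\end{thm}

Here $H^j_y$ is the local cohomology of the stalk. Objects of the heart are called \emph{perverse}. By local duality, the second condition says that $\tp_yX^\vee\le\htt y-p(y)$. So duality exchanges the t-structures of $p$ and $\htt-p$.

The two \emph{middle perversities} are $\lfloor\frac12\htt\rfloor$ and $\lceil\frac12\htt\rceil$. For these, the conditions at invariant points imply the same conditions at all points, because $\tp$ is constant along orbits. Hence flat pullback is t-exact for them.

\subsection{Bott's theorem}
Let $V$ have dimension $e=m+r$, and let $K$ and $Q=V/K$ be the tautological bundles on $\Gr(m,V)$. Write $\bS_\kappa$ for the Schur functor of a dominant weight $\kappa$. We attach to $\bS_\nu Q\otimes\bS_\kappa K$ the \emph{$Q$-particles} $\nu_j+e-j$ for $1\le j\le r$, and the \emph{$K$-particles} $z_i=\kappa_i+m-i$ for $1\le i\le m$. An \emph{inversion} is a pair consisting of a $Q$-particle and a larger $K$-particle.

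\begin{thm}[{\cite[Corollary 4.1.9]{We}}]\label{bott}
If two particles coincide, then $\bS_\nu Q\otimes\bS_\kappa K$ has no cohomology. Otherwise its cohomology is $\bS_\lambda V$, in degree equal to the number of inversions, where the numbers $\lambda_i+e-i$ are the particles in decreasing order.
\end{thm}

The \emph{width} of $\bS_\lambda V$ is $\lambda_1-\lambda_e+e$. It is at least $e$, and is unchanged by duality and by determinant twists. In Theorem~\ref{bott}, if all $Q$-particles lie between $z_m$ and $z_1$, then $\bS_\lambda V$ and $\bS_\kappa K$ have the same width.

\section{Truncations on Lagrangian Grassmannians}
\subsection{Symplectic reduction}
Fix a symplectic space $H$ of dimension $2a\ge4$ and a smooth affine variety $\bA$. All constants in this section may depend on $a$ and $\bA$. Let $\bL$ be the variety of Lagrangian subspaces $L\subseteq H$. Let $C$ be the coordinate ring of its Pl\"ucker cone in $\bigwedge^aH$, and let
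$$C^\circ=\{(L,\omega)\mid 0\ne\omega\in\det L\}$$
be the punctured cone. Put $\bT=\bL\times\bA$, $\BB=C^\circ\times\bA$ and $d=\dim\BB$.

\begin{notation}
For $e\ge0$ let $V=V_e=\Bbbk^e$, and let $\bV=\bV_e=H\oplus V\oplus V^*$ with its symplectic form. Let $Y_e$ be the variety of Lagrangians $\Lambda\subseteq\bV$, and $\hat Y_e=\{(\Lambda,\omega)\mid0\ne\omega\in\det\Lambda\}$. Let $\Gamma_e$ be the group of symplectic automorphisms that preserve $V$, have determinant $1$ on $V$, and act trivially on $V^\perp/V=H$. It is an extension of $\SL(V)$ by a unipotent group. We put
$$\XX_e=[(\hat Y_e\times\bA)/\Gamma_e]$$
and call $e$ the \emph{level}.
\end{notation}

The \emph{corank} of $\Lambda$ is the dimension $m$ of $K=\Lambda\cap V$. The space $L_\Lambda=(\Lambda\cap V^\perp)/K$ is a Lagrangian of $H$, and $\Lambda/(\Lambda\cap V^\perp)=(V/K)^*$. Hence
\begin{equation}\label{det}
\det\Lambda\simeq(\det K)^2\otimes\det L_\Lambda.
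\end{equation}
The stratum of corank $e$ in $\hat Y_e\times\bA$ is closed. It is a copy of $\BB$, fixed pointwise by $\Gamma_e$.

The natural map
$$\textstyle\det\Lambda\to\bigwedge^{e+a}(\bV/V)\to\bigwedge^aH\otimes\det V^*=\bigwedge^aH$$
vanishes in positive corank and has image $\det L_\Lambda$ in corank zero. It defines a morphism
$$\rho\colon\XX_e\to\Spec C\times\bA.$$
The assignment $\Lambda\mapsto\Lambda\oplus\Bbbk v_{e+1}^*$ gives $\iota\colon\XX_e\to\XX_{e+1}$. It preserves the corank, and we choose the sign of $\omega$ so that $\rho\iota=\rho$.

Choose a decomposition $H=L_0\oplus L_0^*$ into Lagrangians. The Lagrangians transversal to $L_0^*\oplus V^*$ are the graphs of the symmetric forms $b$ on $L_0\oplus V$, and $K=\{v\in V\mid b(v,-)=0\}$. These forms make up an affine space $\mathsf X(V)$. We call $\mathsf X(V)\times\bA$, and its preimage $\mathsf X(V)\times\Gm\times\bA$ in $\hat Y_e\times\bA$, \emph{charts}. As the decomposition varies, the charts cover the closed stratum.

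The stratum of corank $m$ is smooth. Its conormal bundle is an extension of $\Sym^2K$ and $K\otimes L_\Lambda$, so its codimension is
$$c_m=\tfrac12m(m+1)+ma,\qquad\text{and}\qquad c_{m+r}=c_m+c_r+mr.$$

\begin{lem}\label{geom}
\begin{enumerate}
\item The morphism $\iota$ is smooth, and its image is the locus of corank $\le e$.
\item Let $m\ge1$, $e\ge m+2$ and $V=K\oplus V_1$ with $\dim K=m$. The stratum of corank $m$ in $\XX_e$ is a gerbe over $\bT$. The stabilizer of a point over $\Lambda=L\oplus K\oplus V_1^*$ has Levi factor
$$\{(g,g_1)\in\GL(K)\times\GL(V_1)\mid\det g\cdot\det g_1=(\det g)^2=1\}.$$
Its unipotent radical has Lie algebra $K\cdot(K\oplus H)\oplus K\cdot(V_1\oplus V_1^*)\oplus V_1\cdot L$, inside $\mathfrak{sp}(\bV)=\Sym^2\bV$.
\item If an invariant point $y$ of corank $m\ge1$ specializes to an invariant point $y'$ of larger corank, then $\htt y'\ge\htt y+2$.
\end{enumerate}
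\end{lem}
\begin{proof}
The Lie algebra of $\Gamma_e$ is the trace zero part of $V\cdot\bV$. The tangent space of $Y_e$ at $\Lambda$ is $\Sym^2(\bV/\Lambda)$.

(1) Put $v=v_{e+1}$. The normal space of $Y_e$ in $Y_{e+1}$ is the image of $v\cdot(\bV_e\oplus\Bbbk v)$, which lies in the Lie algebra of $\Gamma_{e+1}$. This gives smoothness. If $\Lambda$ has corank $\le e$, it contains a line outside $V_{e+1}^\perp$. The group is transitive on such lines, so we can move $\Lambda$ into $Y_e$.

(2) By (1), each point of corank $m$ can be moved to level $m$, where it is determined by $L_\Lambda$ and $\omega$. By \eqref{det}, the element $(g,g_1)$ scales $\omega$ by $(\det g)^2$. So $\Gamma_e$ is transitive on the fibres over $\bT$. The stabilizer is read off from $V\cdot\bV\cap\Lambda\cdot\bV$.

(3) Over the closure of $y$, consider the closure of the set of pairs $(\Lambda\cap V,\Lambda)$ with $\Lambda$ of corank $m$. It maps properly and birationally onto the closure of $y$. Its fibre over a point $\Lambda'$ of larger corank is stable under $\SL(\Lambda'\cap V)$. So it is the whole of $\Gr(m,\Lambda'\cap V)$, which has positive dimension. The preimage of the closure of $y'$ is a proper closed subset, and (3) follows by counting dimensions.
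\end{proof}

\subsection{Families and tameness}
Let $\DD$ be the limit of the stable $\infty$-categories $D(\XX_e)$ along the functors $\iota^*$. Its objects, called \emph{families}, are sequences $X=(X_e)$ with isomorphisms $\iota^*X_{e+1}\simeq X_e$. We write $X^{\le m}$ for the restriction of a family to the loci of corank $\le m$. It is zero if and only if $X_m=0$.

Let $p$ be a middle perversity. As $\iota^*$ is t-exact, it gives a t-structure on $\DD$, with truncation functors $\tau$. Everything in this section is proved for both middle perversities at once, and duals are always considered with the dual perversity.

A \emph{type of level $e$} is an irreducible representation of $\SL(V_e)$. It \emph{occurs in $X$ in degree $i$} if it occurs in $H_y^{i+p(y)}(X_e)$ for some point $y$ of the closed stratum $\BB$. By Lemma~\ref{geom}(1), we have $X\in\DD^{\ge i}$ if and only if no type occurs in degrees $<i$.

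Let $m\ge1$. A family supported in positive corank is \emph{$m$-torsion-free} if it lies in $\DD^{\ge0}$ and no type of level $>m$ occurs in it in degree $0$.

\begin{lem}\label{tors}
Let $m\geq1$, and let $X$, $I$, $A$ be families supported in positive corank.
\begin{enumerate}
\item Suppose that $X^{\le m}$ is perverse. Then there is a triangle $N\to X\to X'$ with $X'$ $m$-torsion-free and $N\in\DD^{\le0}$ supported in corank $>m$. At levels $>m$, the same types occur in $N$ and in $X$ in each degree $\le0$. If $X$ is perverse, so are $N$ and $X'$.
\item Let $I$ and $A$ be perverse, with $I^\vee$ and $A$ $m$-torsion-free. Then each morphism $I^{\le m}\to A^{\le m}$ extends uniquely to $I\to A$. If the former is monic and $I$ is $m$-torsion-free, then the latter is monic.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $p^+=p$ in coranks $1,\dots,m$ and $p^+=p+1$ in coranks $>m$. In corank zero, let $p^+(y)$ be the value of $p$ at height $\htt y+1$. By Lemma~\ref{geom}(3) this is a perversity. For complexes supported in positive corank, its truncations commute with $\iota^*$. Let $N$ and $X'$ be the truncations of $X$ for $p^+$ in degrees $\le-1$ and $\ge0$. The remaining claims follow from the long exact sequences.

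(2) At invariant points $y$ of corank $>m$ we have $\tp_y(I\otimes A^\vee)\le\htt y-2$. So the local cohomology of $I^\vee\otimes A$ along the locus of corank $>m$ lies in degrees $\ge2$. This gives the unique extension at every level. Under the last assumptions the kernel is a subobject of $I$ supported in corank $>m$, and hence zero.
\end{proof}

\begin{definition}
A $\GL(V)$- or $\SL(V)$-equivariant complex on a chart is \emph{$D$-small} if it can be built, by extensions and direct summands, from the complexes
$$(\det V)^j\otimes V^{\otimes q}\otimes(V^*)^{\otimes q'}\otimes\OO[i],\qquad|i|,|j|,q,q'\le D.$$
A family $X$ is \emph{tame} if there is one $D$ such that every $X_e$ is $D$-small on every chart.
\end{definition}

Tame families form a thick subcategory of $\DD$, closed under duality and containing $\rho^*P$ for every perfect complex $P$ on $\Spec C\times\bA$. A tame family has uniformly bounded amplitude. Hence it is bounded for the t-structure. Also, for each $i$, only finitely many levels carry a type that occurs in it in a degree $\le i$, because $\htt y-p(y)$ tends to infinity with the level.

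Consider the variety $\{(K,b)\in\Gr(m,V)\times\mathsf X(V)\mid b(K,-)=0\}$ and its projection $\pi$ to $\mathsf X(V)$. It is the bundle over $\Gr(m,V)$ with fibre $\mathsf X(Q)$. So a $\GL(Q)$-equivariant complex $\Theta$ on the fibre gives a complex on the total space. In the next lemma $L_0$ may have any dimension, and we suppress the factor $\bA$.

\begin{lem}\label{push}
If $\Theta$ is $D$-small, then $R\pi_*(\bS_\kappa K\otimes\Theta)$ is $D'$-small, with $D'$ independent of $\dim V$.
\end{lem}
\begin{proof}
The bundle $\bS_\kappa K$ is the direct image of a line bundle on the variety of complete flags in $K$. Pushing forward one line at a time reduces the claim to $m=1$. Resolving $Q$ by $K\to V$, and dually, we reduce further to bounding $R\pi_*(K^j)$ for a fixed integer $j$.

Our variety is cut out in $\Gr(1,V)\times\mathsf X(V)$ by a regular section of $K^*\otimes(L_0\oplus V)^*$. By the Koszul resolution, $R\pi_*(K^j)$ is an iterated extension of the complexes
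$$\textstyle R\Gamma(\Gr(1,V),K^{j+t})\otimes\bigwedge^t(L_0\oplus V)\otimes\OO[t],\qquad0\le t\le e+\dim L_0.$$
The first factor is $\Sym^{-j-t}V^*$ in degree $0$ if $t\le-j$. It is $\det V\otimes\Sym^{j+t-e}V$ in degree $e-1$ if $t\ge e-j$, and it is zero otherwise. In the second case $\bigwedge^t(L_0\oplus V)$ is a sum of representations $\det V\otimes\bigwedge^iV^*$ with $i\le j+\dim L_0$. So in both cases the degrees and the tensors are bounded independently of $e$.
\end{proof}

\subsection{Extending from a stratum}
Let $Z^m_e$ be the variety of quadruples $(K,L,\Lambda',\Lambda)$ with $K\in\Gr(m,V)$, $L\in\bL$, $\Lambda\in Y_e$ and
$$K\subseteq\Lambda'\subseteq\Lambda\cap(L\oplus V),\qquad\dim\Lambda'=m+a.$$
It is a tower of Grassmann bundles, so it is smooth and projective. Let $\pi\colon Z_e^m\times\bA\to Y_e\times\bA$ and $f\colon Z_e^m\times\bA\to\bT$ be the projections. The image of $\pi$ is the locus of corank $\ge m$, and $\pi$ is an isomorphism onto the stratum of corank $m$ over that stratum. For a dominant weight $\kappa$ of $\GL_m$ and $\FF\in D(\bT)$ we put
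$$\Delta_\kappa(\FF)_e=R\pi_*(\bS_\kappa K\otimes f^*\FF).$$
These complexes are $\GL(V)$-equivariant. Their pullbacks to $\XX_e$ form a family, by smooth base change along $\iota$. For $m=0$ we write $\Phi(\FF)$. Dividing by $K$ shows that on a chart, in the notation of Lemma~\ref{push},
\begin{equation}\label{induced}
\Delta_\kappa(\FF)_e=R\pi_*(\bS_\kappa K\otimes\Phi(\FF)_{e-m}).
\end{equation}

We put $\Psi_\kappa(\FF)=\Delta_\kappa(\FF)^{\le m}$. This is the direct image of $\bS_\kappa K\otimes f^*\FF$ from the stratum of corank $m$. By \eqref{det}, adding an even constant to $\kappa$ does not change it, provided that we twist $\FF$ by a power of $\det L$. Its dual is again of this form, with a weight of the same width, because the determinant of the normal bundle is a product of powers of $\det K$ and $\det L$.

\begin{lem}\label{devissage}
Let $A$ be a perverse family supported in corank $\ge m\ge1$. Then $A^{\le m}$ has a finite filtration whose factors are perverse and of the form $\Psi_\kappa(\FF)$.
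\end{lem}
\begin{proof}
It suffices to work at levels $e\ge m+2$, compatibly with $\iota^*$. Let $i$ be the inclusion of the stratum of corank $m$. Locally this stratum is defined by a regular sequence, and $i_*i^!A$ is the corresponding Koszul complex on $A$. So its perverse cohomology in degree $0$ is the common kernel of these equations on $A$. The equations act nilpotently, and the construction commutes with $\iota^*$, which is conservative in corank $\le m$. Iterating it, we reduce to the case $A^{\le m}=i_*B$ with $B$ perverse on the stratum.

By Lemma~\ref{geom}(2), locally on $\bT$ the object $B$ is a perverse complex $B_0$, independent of $e$, with an action of the stabilizer. The derived fibres of $B_0$ are finite-dimensional, and a non-trivial representation of $\SL(V_1)$ has dimension at least $e-m$. So $\SL(V_1)$ acts trivially for large $e$, and therefore for all $e$. It follows that $K\cdot(V_1\oplus V_1^*)$ and $V_1\cdot L$ act by zero.

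Thus the invariants of the unipotent radical are the common kernel of $K\cdot(K\oplus H)$, and their formation commutes with $\iota^*$. After a second finite filtration we may assume that the stabilizer acts through $\{g\in\GL(K)\mid(\det g)^2=1\}$. The irreducible representations of this group are restrictions of the $\bS_\kappa K$. The isotypic decomposition now writes $i_*B$ as a finite sum of objects $\Psi_\kappa(\FF)$.
\end{proof}

The point of the next lemma is that the constant does not depend on $\FF$.

\begin{lem}\label{universal}
There is a constant $D_0$ such that $\Phi(\FF)_e$ is $D_0$-small, $\GL(V)$-equivariantly, for every coherent sheaf $\FF$ on $\bT$, every $e$ and every chart. All the families $\Delta_\kappa(\FF)$ are tame.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the derived direct image of $\OO_{Z^0_e}$ on $Y_e\times\bL$. Then $\Phi(\FF)_e$ is the direct image of $\mathcal K\otimes\FF$ along $\bL$.

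Consider a point $(L_1\oplus V,L_2)$ lying over the closed stratum. Choose a Lagrangian $L_3\subseteq H$ transversal to $L_1$ and $L_2$. On the $\GL(V)$-stable neighbourhood where $\Lambda$ and $L\oplus V$ are both transversal to $L_3\oplus V^*$, they are graphs of symmetric forms on $L_1\oplus V$. Their intersection is the kernel of the difference of these forms. Taking the difference is a smooth equivariant map to the space of symmetric forms, and $Z_e^0$ is the pullback of the variety of $a$-dimensional subspaces of the kernel. Apply Lemma~\ref{push} to the space $L_1\oplus V$, with $L_0=0$, $m=a$, $\kappa=0$ and $\Theta=\OO$. It shows that on this neighbourhood $\mathcal K$ is built from tensors and shifts of size bounded independently of $e$.

Let $\mathfrak b$ be the closed stratum of a chart. It follows that the derived restriction of $\Phi(\FF)_e$ to $\mathfrak b$ has cohomology in uniformly bounded degrees, and involves only summands of uniformly bounded tensors. Indeed, tensoring a complex of free modules with a sheaf does not enlarge its range of degrees, and the direct image adds at most $\dim\bL$.

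The centre of $\GL(V)$ grades the coordinate ring of the chart positively, with $\OO(\mathfrak b)$ in degree zero. Removing the lowest graded piece repeatedly, we see that a graded perfect complex is an iterated extension of the pullbacks of the graded pieces of its restriction to $\mathfrak b$. As $\mathfrak b$ is smooth and affine, of dimension at most $d$, the first claim follows. The second follows from \eqref{induced} and Lemma~\ref{push}.
\end{proof}

\begin{lem}\label{estimate}
There are constants $m_0\ge1$ and $\gamma\ge0$ with the following property. Let $m\ge m_0$, let $\kappa$ be a weight of $\GL_m$ of width $w$, and let $S=\Psi_\kappa(\FF)$ be perverse. Then there is a tame family $\nabla$, supported in corank $\ge m$, such that $\nabla^{\le m}\simeq S$ and:
\begin{enumerate}
\item $\nabla$ is $m$-torsion-free, and all types occurring in it in degrees $\le\gamma+1$ have width $w$;
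\item $\nabla^\vee\in\DD^{\ge-\gamma}$, and all types occurring in it in degrees $\le0$ have width $w$.
\end{enumerate}
\end{lem}
\begin{proof}
As $S$ is perverse, the cohomology sheaves of $\FF$, and of its twists, lie in degrees within $d$ of $c_m/2$. By Lemma~\ref{universal} there is an integer $c$, independent of $m$, $\kappa$, $\FF$ and $Q$, such that on each chart $\Phi(\FF)$ is built from complexes $\bS_\mu Q\otimes\OO[-i]$ with $|i-c_m/2|\le c$ and all $|\mu_j|\le c$. Put
$$c'=c+d,\qquad t=\lceil m/2\rceil+c',\qquad t'=t+2c+1,\qquad\gamma=(c'+2c+2)^2+c'.$$
Choose $m_0$ so that $m-t>\gamma+1$ and $m>2\gamma$ for all $m\ge m_0$. Add an even constant to $\kappa$, and twist $\FF$ accordingly, so that the $t$-th $K$-particle satisfies
$$z_t\in\{m+c,\,m+c+1\}.$$
Let $\nabla=\Delta_\kappa(\FF)$. At level $m$ there is nothing to prove. Let $e=m+r$ with $r\ge1$, and work on a chart with closed stratum $\mathfrak b$. The functions on the normal space of the closed stratum of $\mathsf X(Q)$ form the algebra $\Sym(\Sym^2Q\oplus Q\otimes L_0)$.

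(1) By \eqref{induced},
$$R\Gamma_{\mathfrak b}(\nabla_e)=R\Gamma\big(\Gr(m,V),\bS_\kappa K\otimes R\Gamma_{\mathfrak b}(\Phi(\FF)_r)\big).$$
The local cohomology of the structure sheaf of $\mathsf X(Q)$ along the closed stratum lies in degree $c_r$, and all entries of its weights are $\le-(r+1+a)$. So $R\Gamma_{\mathfrak b}(\Phi(\FF)_r)$ lies in degrees $\ge c_m/2-c+c_r$, and the $Q$-particles of its weights are smaller than $m+c\le z_t$. Hence the number $u$ of inversions is at least $rt$.

A type occurring in $H^j_y$ occurs in $H^{j'}_{\mathfrak b}$ for some $j'\le j$, and $p(y)\le c_e/2+d$. So by Theorem~\ref{bott}, a type produced with $u$ inversions can occur only in degrees
$$i\ \ge\ u+c_r+\tfrac12(c_m-c_e)-c'\ \ge\ u-\tfrac12mr+\tfrac14r^2-c'\ >\ u-rt\ \ge\ 0.$$
Thus $\nabla$ is $m$-torsion-free. If some $Q$-particle is smaller than $z_m$, then $u-rt\ge m-t>\gamma+1$. Therefore in degrees $\le\gamma+1$ all $Q$-particles lie between $z_m$ and $z_1$, and the width is $w$.

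(2) By graded local duality over $\OO(\mathfrak b)$, a type occurring in $H^j_{\mathfrak b}(\nabla_e^\vee)$ is dual to a type occurring in the ordinary cohomology module $H^{j'}(\nabla_e)$ for some $j'\ge c_e-j$. We compute the latter by \eqref{induced} and Theorem~\ref{bott}. The global sections of $\Phi(\FF)_r$ lie in degrees $\le c_m/2+c$, and all entries of their weights are $\ge-c$. So the $Q$-particles are $\ge m-c$. This number exceeds $z_m$, because $m-t>2c+1$. At most $t'$ of the $K$-particles exceed $m-c$, so $u\le rt'$.

A type produced with $u$ inversions can occur in $\nabla^\vee$ only in degrees
$$i\ \ge\ \tfrac12(c_e-c_m)-u-c'\ \ge\ (rt'-u)+\tfrac14r^2-r(c'+2c+2)-c'\ \ge\ (rt'-u)-\gamma.$$
Thus $\nabla^\vee\in\DD^{\ge-\gamma}$. If some $Q$-particle exceeds $z_1$, then $rt'-u\ge t'>\gamma$, so $i>0$. Therefore in degrees $\le0$ the width is again $w$.
\end{proof}

\subsection{The uniform bound}
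We first treat families supported in large corank. Here the width forces an induction over infinitely many strata to stop.

\begin{prop}\label{deep}
Let $A$ be a perverse family supported in corank $\ge m_0$. If the types occurring in $A$ in degree $0$ have bounded width, then $A$ is tame.
\end{prop}
\begin{proof}
Let $s$ be the bound. Call a family \emph{$i$-good} if all types occurring in it in degrees $\le i$ have width $\le s$. Call a perverse family \emph{admissible} if it is tame, and both it and its dual are $(\gamma+1)$-good. Admissible families are closed under extensions.

We prove by descending induction on $m\ge m_0$ that every $0$-good perverse family supported in corank $\ge m$ is admissible. If $m>s$, no type of level $\ge m$ has width $\le s$. So such a family lies in $\DD^{\ge1}$ and is zero. Now assume the claim for $m+1$.

\emph{Step 1.} Let $X\in\DD^{\ge-\gamma}$ be $0$-good and supported in corank $\ge m$, with $X^{\le m}$ perverse. We claim that the family $N$ of Lemma~\ref{tors}(1) is an iterated extension of objects $B[j]$, with $B$ admissible and $0\le j\le\gamma$.

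Indeed, $N$ is $0$-good, is supported in corank $>m$, and has perverse cohomology in degrees $[-\gamma,0]$. If $B[j]\to N$ is its lowest perverse cohomology, then $B$ is $0$-good. So $B$ is admissible by induction. The cone is again $0$-good, since $j+1\le\gamma+1$, and we continue with the cone.

\emph{Step 2.} Let $S=\Psi_\kappa(\FF)$ be perverse, where $\kappa$ is a weight of $\GL_m$ of width $\le s$. We claim that $S$ has an admissible extension $I$ such that $I$ and $I^\vee$ are $m$-torsion-free.

Take $\nabla$ from Lemma~\ref{estimate}, and apply Step 1 to $\nabla^\vee$. Dualizing the triangle of Lemma~\ref{tors}(1) gives a triangle $N^\vee[-1]\to I\to\nabla$ with $I^\vee$ $m$-torsion-free. The first term is an iterated extension of objects $B^\vee[-j-1]$. So it is tame, $(\gamma+1)$-good, and lies in $\DD^{\ge1}$. Hence $I$ is tame, $(\gamma+1)$-good and $m$-torsion-free, and in particular perverse. By Lemma~\ref{tors}(2), $I^\vee$ is isomorphic to the family constructed in the same way from $S^\vee$. So it is $(\gamma+1)$-good as well.

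\emph{Step 3.} Let $A$ be perverse, $0$-good and supported in corank $\ge m$. We use induction on the length of the filtration in Lemma~\ref{devissage}. Note that subobjects of $A$ are $0$-good, and so are its quotients by admissible subobjects.

The subobject $N\subseteq A$ of Lemma~\ref{tors}(1) is admissible by the induction on $m$. Passing to $A/N$, we may assume that $A$ is $m$-torsion-free. If $A^{\le m}=0$, then $A=0$. Otherwise let $S=\Psi_\kappa(\FF)\ne0$ be the first step of the filtration. Some type occurs in degree $0$ in the non-zero perverse object $S$, and it can only be $\kappa$. Then $\kappa$ occurs in $A$ in degree $0$, so it has width $\le s$. By Lemma~\ref{tors}(2), the family $I$ of Step 2 embeds into $A$. The quotient $A/I$ is $0$-good with a shorter filtration, so it is admissible. Hence $A$ is admissible.
\end{proof}

\begin{prop}\label{positive}
Let $X$ be a tame family. If $\tau^{\le0}X$ is supported in positive corank, then it is tame.
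\end{prop}
\begin{proof}
Call a family \emph{$i$-shallow} if only finitely many levels carry a type occurring in it in a degree $\le i$. Tame families are $i$-shallow for every $i$. We prove by descending induction on $m=m_0,\dots,1$ that every $0$-shallow perverse family $A$ supported in corank $\ge m$ is tame.

Let $m=m_0$. At each level, only finitely many types occur in $A$ in degree $0$. Indeed, by Lemma~\ref{tors}(1) they occur in a coherent complex supported on the closed stratum. So their widths are bounded, and Proposition~\ref{deep} applies.

For $m<m_0$ we repeat the three steps above, with ``shallow'' in place of ``good'' and ``tame'' in place of ``admissible''. No bound $\gamma$ is needed, since tame families are bounded and are shallow in every degree. Step 1 shows that $N$, and therefore $X'$, is tame whenever the family to which it is applied is tame. In Step 2 we take for $\nabla$ the family $X'$ obtained in this way from $\Delta_\kappa(\FF)$. It is a tame $m$-torsion-free extension of $S$, and the argument yields a tame $I$ with $I$ and $I^\vee$ $m$-torsion-free. Step 3 is the same, without the condition on widths.

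Now let $X$ be as in the statement. Its lowest perverse cohomology, if it is in a degree $\le0$, is $0$-shallow and supported in positive corank. So it is tame. We replace $X$ by the cone and continue. The process stops because $X$ is bounded.
\end{proof}

\begin{thm}\label{uniform}
For every perfect complex $P$ on $\Spec C\times\bA$, the family $\tau^{\le0}\rho^*P$ is tame.
\end{thm}
\begin{proof}
Let $\tilde C=\{(L,\omega)\mid\omega\in\det L\}$, and let $\sigma\colon\tilde C\times\bA\to\Spec C\times\bA$ be the projection. The variety $\tilde C$ is smooth and contains $C^\circ$ as an open subset. Put $\hat Z_e=Z^0_e\times_{Y_e}\hat Y_e$. On $\hat Z_e$, the value of $\rho$ lies in $\det L$, since this holds on the dense locus of corank zero. We get an invariant morphism $g\colon\hat Z_e\times\bA\to\tilde C\times\bA$ with $\sigma g=\rho\pi$, and an exact functor
$$\hat\Phi=R\pi_*Lg^*\colon D(\tilde C\times\bA)\to\DD.$$

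As $\pi$ is a proper birational map of smooth varieties, $\hat\Phi(\sigma^*P)=\rho^*P$. In corank zero, $\hat\Phi$ is the pullback along the smooth morphism $\rho$ to $C^\circ\times\bA$, so it is t-exact there. The pullbacks of the line bundles $\OO_{\bL}(\nu)$ generate $D(\tilde C\times\bA)$ as a thick subcategory, and $\hat\Phi$ sends them to the families $\Phi(\OO(\nu))$. By Lemma~\ref{universal}, all values of $\hat\Phi$ are tame.

Put $X=\hat\Phi(\tau^{\le0}\sigma^*P)$. The family $\tau^{\ge1}X$ is supported in positive corank, so it is tame by the dual of Proposition~\ref{positive}. Hence $\tau^{\le0}X$ is tame, and so is the cone $X_1$ of $\tau^{\le0}X\to\rho^*P$. The family $\tau^{\le0}X_1$ is supported in positive corank, so it is tame too. Finally, $\tau^{\le0}\rho^*P$ is an extension of $\tau^{\le0}X_1$ by $\tau^{\le0}X$.
\end{proof}

\section{The ring}
\subsection{Transposes}
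Let $\ell\ge1$, and let $C$ be the ring of Section~3 for $a=\ell+2$. Let $\EE=H/L\simeq L^\vee$, a vector bundle on $C^\circ$. Take the first $\ell+1$ terms of a resolution of $\Gamma(C^\circ,\EE^\vee)$ by finitely generated free $C$-modules, and dualize them. We get a complex
$$F=(F_\ell\to\cdots\to F_1\to F_0).$$
Its cokernel $M=H_0(F)$ is the Auslander--Bridger transpose of a syzygy of $\Gamma(C^\circ,\EE^\vee)$. We add a free summand to $F_0$, so that $M\otimes_CB\neq0$ for every non-zero $C$-algebra $B$. On $C^\circ$ there is an exact sequence of vector bundles
\begin{equation}\label{bundles}
0\to\EE\to F_\ell\to\cdots\to F_0\to M\to0.
\end{equation}
We say that a $C$-algebra $B$ is \emph{exact} if $H_j(F\otimes_CB)=0$ for $0<j<\ell$.

\begin{lem}\label{exact}
Let $B$ be a $C$-algebra and $\Omega\subseteq\Spec B$ the preimage of $C^\circ$. Suppose that $\Gamma(\Omega,\OO)=B$, and that $H^j(\Omega,\OO)=H^j(\Omega,\EE)=0$ for $1\le j\le\ell$. Then $B$ is exact, and $H_\ell(F\otimes_CB)=\Gamma(\Omega,\EE)$. These hypotheses hold for $B=C$.
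\end{lem}
\begin{proof}
Pull \eqref{bundles} back to $\Omega$ and split it into short exact sequences. By dimension shifting, $H_j(F\otimes B)$ embeds into $H^{\ell-j}(\Omega,\EE)$ for $0<j<\ell$. The description of $H_\ell$ follows from left exactness.

For $B=C$, the groups in question are the sums over $\nu\in\mathbb Z$ of $H^j(\bL,\OO(\nu))$ and of $H^j(\bL,L^\vee(\nu))$. We apply Bott's theorem for the symplectic group (\cite{Bo}). The shifted weights are
$$(\nu+a,\nu+a-1,\dots,\nu+1)\qquad\text{and}\qquad(\nu+a+1,\nu+a-1,\dots,\nu+1).$$
Each has only positive entries, or has only negative entries, or is singular. So there is cohomology only in degrees $0$ and $\dim\bL>\ell$. Finally $\Gamma(C^\circ,\OO)=C$, as $\bL$ is projectively normal.
\end{proof}

Let $C'$, $F'$, $M'$ be the same data for $\ell'=\ell+2$, and let $n\ge2\ell+4$. We now construct a map from $C$ to a Laurent polynomial ring over $C'$.

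Let $A$ be a $C'$-algebra and $x=(x_1,\dots,x_n)$ a sequence of variables. Let $G$ be the tensor product of $F'\otimes_{C'}A[x]$ with the Koszul complex on $x$. Put
$$B=A[x,b,\theta^{\pm1}],$$
where $\theta$ is a variable and $b$ stands for the coordinates of a generic element of $\Sym^2(A[x]^a\oplus G_{\ell+2})$. We regard $G$ as a complex over $B$.

On $U=\Spec B\setminus V(x)$ the complex $G$ is locally split exact. So $W=\Ker(G_{\ell+1}\to G_\ell)$ is a vector bundle on $U$, of some rank $e$. It is a quotient of $G_{\ell+2}$, and it is the restriction of the perfect complex
$$\tilde W=(G_{\ell+1}\to\cdots\to G_0),\qquad\text{placed in degrees }[0,\ell+1].$$
This also trivializes $\det W$. The element $b$ gives a symmetric form on $\OO^a\oplus W^\vee$. Thus $W^\vee$, $b$ and $\theta$ define a morphism
$$\varphi\colon U\to[(\mathsf X(V_e)\times\Gm)/\SL(V_e)],$$
under which $V$ pulls back to $W^\vee$. Locally on $U$, trivialize $W$ and split $G_{\ell+2}\to W$ over $A[x]$. After a linear change of the variables $b$, the morphism $\varphi$ then lifts to the restriction of a projection onto $\mathsf X(V_e)\times\Gm$. \emph{In particular, these local lifts are flat.}

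The composite $\rho\varphi$ gives a ring homomorphism $C\to\Gamma(U,\OO)=B$, natural in $A$. Put $M_B=M\otimes_CB$, $M'_A=M'\otimes_{C'}A$ and $\bar M=M'_A\otimes_AB/(x)$.

\begin{lem}\label{link}
If $A$ is exact, then $B$ is exact, and there are exact sequences
\begin{gather*}
0\to E\to F_\ell\otimes B\to\cdots\to F_0\otimes B\to M_B\to0,\\
0\to T\to B^a\oplus W_B\to E\to0,\\
0\to W_B\to G_{\ell+1}\to\cdots\to G_0\to\bar M\to0,
\end{gather*}
where $T$ has a resolution of length $\ell+1$ by finitely generated free modules.
\end{lem}
\begin{proof}
We have $H_j(G)=H_j(F'\otimes A)\otimes_AB/(x)$, which vanishes for $1\le j\le\ell+1$. This gives the third sequence, with $W_B=H^0(\tilde W)$. By Lemma~\ref{ext}(1), $W_B=\Gamma(U,W)$ and $H^j(U,W)=0$ for $1\le j\le\ell$.

The same lemma gives $H^j(\tilde W^\vee)=H^j(U,W^\vee)$ for $j\le\ell+1$. Hence $H^j(U,W^\vee)=0$ for $1\le j\le\ell+1$, and $\tilde W^\vee$ is a free resolution of $T=\Gamma(U,W^\vee)$. Note that $T$ is the transpose of a syzygy of $\bar M$.

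On $Y_e$ consider $\tilde\EE=\Coker(V\to\bV/\Lambda)$. In corank zero, the map $H\to\tilde\EE$ is surjective with kernel $L_\Lambda$, so there $\tilde\EE=\rho^*\EE$. On the chart, $\bV/\Lambda=L_0^*\oplus V^*$. By flatness we obtain an exact sequence on $U$:
$$0\to W^\vee\to\OO^a\oplus W\to\tilde\EE\to0.$$
It yields $H^j(U,\tilde\EE)=0$ for $1\le j\le\ell$, and the second sequence with $E=\Gamma(U,\tilde\EE)$.

The locus of positive corank has codimension $a+1$, and $\tilde\EE$ has a locally free resolution of length one. So the local cohomology of $\OO$ and $\tilde\EE$ along this locus vanishes below degree $a=\ell+2$. By flatness this remains true on $U$. Therefore, in degrees $\le\ell$, their cohomology on $U$ agrees with that of $\OO$ and $\EE$ on $U\cap\Omega$. The latter agrees with the cohomology on $\Omega$, since $x$ is a regular sequence of length $n\ge\ell+2$. Now Lemma~\ref{exact} applies.
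\end{proof}

\begin{lem}\label{step}
Let $\bA$ be a smooth affine variety and $P\in\Perf(C\otimes\OO(\bA))$. If $n$ is large enough, then for every $C'$-algebra $A$ the base change of $P$ to $R=B\otimes\OO(\bA)$ has a truncation triangle.
\end{lem}
\begin{proof}
Take $p=\lfloor\frac12\htt\rfloor$. By Theorem~\ref{uniform}, there is $D$ such that $P$ has amplitude in $[-D,D]$ and $\tau^{\le0}\rho^*P$ is $D$-small \emph{at every level}. Put $h=D(\ell+2)$, and take $n\ge2h+4$. The rank $e$ of $W$ depends on $n$, but $D$ and $h$ do not.

Pull the triangle $\tau^{\le0}\rho^*P\to\rho^*P\to\tau^{\ge1}\rho^*P$ of level $e$ back to $U\times\bA$ along $\varphi$. Its first term is built, by extensions and summands, from the complexes $(W^\vee)^{\otimes q}\otimes W^{\otimes q'}[i]$ with $|i|,q,q'\le D$. Replacing $W$ by $\tilde W$ extends these to perfect complexes over $R$ with amplitude in $[-h,h]$. By Lemma~\ref{ext}(2), the triangle extends to a triangle $X\to P\otimes R\to Y$ in $\Perf(R)$, where $X$ and $Y$ have amplitude in $[-h-1,h+1]$.

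Let $\p$ be a prime of $R$. If $\p\in V(x)$, then $\depth\p\ge n\ge2h+4$. So the inequalities defining $X\in\UU_R$ and $Y\in\VV_R[-1]$ hold at $\p$. Otherwise $R_\p$ is flat over the local ring of a point $y$ of the chart. Then $\depth\p\ge\htt y$, and the inequalities at $\p$ follow from those at $y$.
\end{proof}

\subsection{Main theorem}
\begin{thm}\label{main}
There is a countable commutative local domain $R$ such that:
\begin{enumerate}
\item $(\UU_R,\VV_R)$ is a bounded t-structure on $\Perf(R)$;
\item some $R$-module has a resolution by finitely generated free modules, but has infinite projective dimension.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C_i$ and $M_i$ be the data of the previous subsection for $\ell_i=2i+1$, $i\ge0$. We choose integers $n_i\ge2\ell_i+4$ inductively. Each choice gives a homomorphism
$$C_i\to C_{i+1}[x^{(i)},b^{(i)},\theta_i^{\pm1}].$$
For $i\le j$, let $R_i^j$ be the ring obtained from $C_j$ by adjoining the variables of the steps $i,\dots,j-1$. The homomorphisms above give maps $R_i^j\to R_i^{j+1}$.

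Before choosing $n_i$, we already have $R_0^i=C_i\otimes\OO(\bA_i)$, where $\bA_i$ is a product of affine spaces and tori. We pick $P_i\in\Perf(R_0^i)$ and take $n_i$ large enough for Lemma~\ref{step}. All these rings are countable. So by a diagonal enumeration we can arrange that each perfect complex over each $R_0^j$ appears, after base change, as some $P_i$.

Put $R_i=\varinjlim_jR_i^j$. It is a countable domain, and
$$R_i=R_{i+1}[x^{(i)},b^{(i)},\theta_i^{\pm1}],\qquad R_0=R_i\otimes\OO(\bA_i).$$
Every perfect complex over $R_0$ is the base change of some $P_i$. By Lemma~\ref{step} with $A=R_{i+1}$, it has a truncation triangle.

The $C_j$-algebra $R_j^j=C_j$ is exact by Lemma~\ref{exact}. By Lemma~\ref{link} and descending induction on $i$, each $R_i^j$ is an exact $C_i$-algebra. Hence so is the direct limit $R_i$. Thus Lemma~\ref{link} applies to $A=R_{i+1}$ and $B=R_i$. From now on, $M_i$ denotes the non-zero module $M_i\otimes_{C_i}R_i$.

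\emph{The module $M_0$ is $\FP_t$ for all $t$.} Suppose that $M_{i+1}$ is $\FP_t$ with $t\ge\ell_i+2$. Then $\bar M$ is $\FP_t$, because it is the quotient of $M_{i+1}\otimes R_i$ by a regular sequence. The three sequences of Lemma~\ref{link} show in turn that $W_B$ and $E$ are $\FP_{t-\ell_i-2}$, and that $M_i$ is $\FP_{t-1}$. By exactness $M_j$ is $\FP_{2j+1}$. Descending from $j$ to $0$, we find that $M_0$ is $\FP_{j+1}$, for every $j$.

\emph{The module $M_0$ has infinite projective dimension.} Suppose that $\pd M_i=q<\infty$. The same three sequences give
$$\pd\bar M\le\max(q+1,\,2\ell_i+3).$$
Consider the retraction $R_i\to R_{i+1}$ that sends $x^{(i)}$ and $b^{(i)}$ to $0$ and $\theta_i$ to $1$. The derived base change of $\bar M$ along it has $M_{i+1}[n_i]$ as a direct summand. So $\pd M_{i+1}+n_i\le\pd\bar M$. As $M_{i+1}\ne0$ and $n_i\ge2\ell_i+4$, this forces $\pd M_{i+1}<q$. Hence a finite $\pd M_0$ would start an infinite strictly decreasing sequence of non-negative integers.

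Finally we localize. All syzygies of $M_0$ can be chosen finitely presented. If $(M_0)_\p$ has finite projective dimension, one of them is free at $\p$, and hence on a neighbourhood of $\p$. By quasi-compactness, there is a prime $\p$ with $\pd(M_0)_\p=\infty$. Put $R=(R_0)_\p$, so that (2) holds. Every perfect complex over $R$ is the localization of one over $R_0$, and truncation triangles localize. So (1) follows from Lemma~\ref{orth}.
\end{proof}

\subsection{An application}
In \cite{BCMPZ}, a singularity category is attached to any triangulated category with a classical generator. For $\Perf(R)$ it is the quotient $K^{-,b}(\operatorname{proj}R)/K^b(\operatorname{proj}R)$ of the bounded pseudo-coherent complexes by the perfect ones.

\begin{prob}[{\cite[Question 1]{BCMPZ}}]\label{question}
Let $\mathcal S$ be an essentially small triangulated category with a classical generator. If $\mathcal S$ has a bounded t-structure, must its singularity category vanish?
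\end{prob}

\begin{cor}
Problem~\ref{question} has a negative answer for the perfect complexes over a commutative local domain. In particular, the finiteness of the finitistic dimension cannot be omitted from the extensions of Neeman's theorem to rings and to quasi-compact quasi-separated schemes in \cite[Corollaries 1.8(1) and 1.9(1)]{BCMPZ}, even for affine integral schemes.
\end{cor}
\begin{proof}
The module in Theorem~\ref{main}(2) is a bounded pseudo-coherent complex that is not perfect.
\end{proof}

\begin{rem}
We do not claim that the ring of Theorem~\ref{main} is coherent. So we leave open whether a commutative \emph{coherent} ring with a bounded t-structure on its perfect complexes must be regular, which is the commutative case of \cite[Question 2]{BCMPZ}.
\end{rem}

\end{document}
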